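\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\title{A short proof of the point--line incidence bound\\ in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones proved that $N<p$ points and $N$ lines in $\mathbb F_p^2$ have $O(N^{3/2-1/806+o(1)})$ incidences. Lewko, and independently Miao and Xie, recently obtained the sharp exponent $4/3$. We give a self-contained proof of the sharp bound in about a page. It starts from Lewko's interpolating polynomial, but it needs no factorization of multivariate polynomials, no field extension, no resultant and no form of B\'ezout's theorem. Instead we count the roots of a single polynomial in one variable to find a line with few rich points, delete that line, and repeat.
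\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $p$. In characteristic zero we put $p=\infty$ and $1/p=0$. For a finite set $P$ of points and a finite set $L$ of lines in $K^2$, let $I(P,L)$ be the number of pairs $(q,\ell)\in P\times L$ with $q\in\ell$.

\begin{theorem}\label{thm:main}
If $|P|,|L|\le N$ and $1\le N<p^{3/2}$, then $I(P,L)\le 5N^{4/3}+3N$.
\end{theorem}

In particular, for $K=\mathbb F_p$ and $N<p$ we get
\[
I(P,L)\le 8N^{4/3}\le 8N^{3/2-1/806},
\]
which contains the main theorem of Jones \cite{Jones}.

\subsection*{Previous results}

Szemer\'edi and Trotter \cite{ST} proved the bound $O(N^{4/3})$ over $\mathbb R$. Over $\mathbb F_p$, Bourgain, Katz and Tao \cite{BKT} obtained the first bound of the form $O(N^{3/2-\varepsilon})$. Helfgott and Rudnev \cite{HR} obtained $\varepsilon=1/10678$, and Jones obtained $1/806-o(1)$ \cite{Jones} and then $1/662-o(1)$ \cite{Jones2}. These proofs rest on sum--product theory. Stevens and de Zeeuw \cite{SdZ} proved $O(N^{22/15})$ using Rudnev's point--plane theorem \cite{Rudnev}.

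In September 2026, Lewko \cite{Lewko} proved that $m$ points and $n$ lines over any field satisfy
\begin{equation}\label{eq:lewko}
I(P,L)\le 3(mn)^{2/3}+m+n+\frac{2mn}{p}.
\end{equation}
Independently, Miao and Xie \cite{MX} proved a bound of the same order over $\mathbb F_p$. Le Quang-Ham \cite{Le} extended Lewko's method to families of curves. Zhi \cite{Zhi} reports work of Yu, which I have not seen, that refines the dependence on the characteristic using Hasse derivatives.

Lewko's argument is the simplest previous proof of Jones's theorem that I know. It interpolates a polynomial $F(x,y,z)$, where $z$ stands for the slope. At a point lying on many of the given lines, $F$ vanishes to high order along an auxiliary line of slope $z$. To add up these orders of vanishing, the proof then
\begin{enumerate}
\item makes $F$ squarefree, using unique factorization in $K[x,y,z]$;
\item passes to the field $K(z)$, using Gauss's lemma to preserve squarefreeness;
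\item removes the factors that are constant along the auxiliary lines, and shows that what remains is coprime to its derivative in that direction;
\item proves a B\'ezout inequality with multiplicities, by a second dimension count;
\item counts separately the incidences at points where $F$ vanishes on the whole auxiliary line.
\end{enumerate}
Miao and Xie also factor a polynomial in three variables. They then use a Sylvester resultant, an incidence bound for points on a plane curve, and a dyadic summation.

\subsection*{What is new}

The contribution of this paper is the proof, not the bound. It removes all five steps listed above. The new observation is \eqref{eq:key} below. If we differentiate in the slope variable and restrict to one of the given lines, then every rich point of that line gives a multiple root of a linear combination of two \emph{fixed} polynomials $A,B\in K[x]$. The Wronskian $AB'-A'B$ counts all these roots at once. This yields Lemma~\ref{lem:line}, a statement about a single line, and Theorem~\ref{thm:main} follows by deleting lines one at a time.

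The interpolation and the divisibility \eqref{eq:contact} are Lewko's, and are proved again here. Choosing a polynomial of minimal degree and deleting one line at a time is the scheme of the proofs of the joints theorem by Kaplan, Sharir and Shustin \cite{KSS} and by Quilodr\'an \cite{Quilodran}. Counting multiple roots with a Wronskian is classical; see for example Snyder's proof of the Mason--Stothers theorem \cite{Snyder}.

Section~\ref{sec:proof} is the entire proof of Theorem~\ref{thm:main}. Besides the rules of formal differentiation, it uses two facts. A homogeneous linear system with more unknowns than equations has a nonzero solution. A nonzero polynomial in one variable has no more roots, counted with multiplicity, than its degree. Section~\ref{sec:general} is optional: it shows that the same lemma gives \eqref{eq:lewko} with the same constants.

\section{The proof}\label{sec:proof}

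Write $t_+=\max(t,0)$. Subscripts $y,z$ denote formal partial derivatives, and a prime denotes $d/dx$.

\begin{lemma}\label{lem:line}
Let $L$ be a nonempty finite set of nonvertical lines in $K^2$, and let $r(q)$ be the number of lines of $L$ through the point $q$. Let $s\ge1$ and $0\le d<p$ be integers with $s(d+2)>2|L|$. Then there are a line $\ell\in L$ and a point $q_0\in\ell$ such that
\begin{equation}\label{eq:line}
\sum_{q\in\ell\setminus\{q_0\}}(r(q)-s)_+\le 2d.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: choose the line.}
For $F\in K[x,y,z]$ and a line $\ell$ with equation $y=ux+v$, write
\[
F|_\ell=F(x,ux+v,u)\in K[x].
\]
Let $V$ be the span of the monomials $x^iy^jz^k$ with $i+j\le d$ and $k<s$. For $F\in V$ we have $\deg F|_\ell\le d$, so the identity $F|_\ell=0$ amounts to $d+1$ linear equations. Since
\[
\dim V=\tfrac12\,s(d+1)(d+2)>(d+1)|L|,
\]
some nonzero $F\in V$ has $F|_\ell=0$ for all $\ell\in L$. Choose such an $F$ of least degree in $y$.

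If $F$ does not involve $y$, then every slope occurring in $L$ is a root of $F$, viewed as a polynomial in $z$ over $K[x]$. So there are fewer than $s$ slopes, $r(q)<s$ for all $q$, and \eqref{eq:line} is trivial. Otherwise $1\le\deg_yF<p$, so $F_y$ is a nonzero element of $V$ of smaller degree in $y$. By minimality, $F_y|_\ell\ne0$ for some $\ell\in L$. Fix this line and put
\[
A=F_y|_\ell\ne0,\qquad B=(xF_y+F_z)|_\ell .
\]
Both polynomials have degree at most $d$.

\medskip
\emph{Step 2: rich points give multiple roots.}
Let $q=(a,b)$ be any point of $\ell$ with $w:=r(q)-s>0$. Expand
\[
F\bigl(x,\,b+z(x-a),\,z\bigr)=\sum_{h\ge0}f_h(z)\,(x-a)^h .
\]
Each factor $z$ coming from the second argument is accompanied by a factor $x-a$, so $\deg f_h<s+h$. If we set $z$ equal to the slope of a line $\lambda\in L$ through $q$, the left side becomes $F|_\lambda=0$. Thus every $f_h$ has at least $r(q)=s+w$ distinct roots, and so $f_0=\dots=f_w=0$. That is,
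\begin{equation}\label{eq:contact}
(x-a)^{w+1}\ \text{ divides }\ F\bigl(x,\,b+z(x-a),\,z\bigr)\quad\text{in }K[x,z].
\end{equation}
Differentiate with respect to $z$, and then set $z$ equal to the slope of $\ell$. Both operations preserve divisibility by $(x-a)^{w+1}$. By the chain rule the result is $\bigl((x-a)F_y+F_z\bigr)|_\ell=B-aA$. Hence
\begin{equation}\label{eq:key}
(x-a)^{w+1}\ \text{ divides }\ B-aA .
\end{equation}

\medskip
\emph{Step 3: count the roots.}
Choose $c\in K$ so that the coefficient of $x^{\deg A}$ in $C=B-cA$ is zero. Let $q_0$ be the point of $\ell$ with first coordinate $c$. Note that distinct points of $\ell$ have distinct first coordinates $a$.

If $C=0$, then $B-aA=(c-a)A$. By \eqref{eq:key}, each point $q\ne q_0$ from Step~2 gives a root $a$ of $A$ of multiplicity greater than $w$. So the sum in \eqref{eq:line} is at most $\deg A\le d$.

If $C\ne0$, put $W=AC'-A'C$. The coefficient of $x^{\deg A+\deg C-1}$ in $W$ is $\deg C-\deg A$ times the product of the leading coefficients of $A$ and $C$. The two degrees are distinct and less than $p$, so $W\ne0$. Adding a constant multiple of $A$ to $C$ does not change $W$, so
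\[
W=A\,(B-aA)'-A'\,(B-aA)\qquad\text{for every }a\in K.
\]
By \eqref{eq:key}, each point $q$ from Step~2 gives a root $a$ of $W$ of multiplicity at least $w$. So the sum in \eqref{eq:line} is at most $\deg W\le2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Remove the vertical lines, which account for at most $N$ incidences. Put $s=\lceil2N^{1/3}\rceil$ and $d=\lfloor N^{2/3}\rfloor$. Then $d<p$ and $s(d+2)>2N$, so Lemma~\ref{lem:line} applies to every nonempty subset of $L$. Delete the lines one at a time, always deleting the line that the lemma provides for the remaining set.

Call an incidence $(q,\ell)$ \emph{heavy} if $q$ lies on at least $2s$ remaining lines just before $\ell$ is deleted, and \emph{light} otherwise. A heavy incidence with $q\ne q_0$ contributes at least $s$ to the sum in \eqref{eq:line}. So each line has at most $1+2d/s\le1+N^{1/3}$ heavy incidences. Each point has at most $2s-1$ light incidences, since these involve only the last $2s-1$ lines through it to be deleted. Therefore
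\[
I(P,L)\le N+N(1+N^{1/3})+N(2s-1)\le5N^{4/3}+3N.\qedhere
\]
\end{proof}

\section{Unequal numbers of points and lines}\label{sec:general}

Keeping the weights in \eqref{eq:line} recovers Lewko's inequality \eqref{eq:lewko} exactly. (Lewko also improves its last term when $mn\le p^3$ or $K=\mathbb F_p$. We do not reprove those refinements.)

\begin{theorem}[Lewko]
If $|P|=m$ and $|L|=n$, then $I(P,L)\le3(mn)^{2/3}+m+n+2mn/p$.
\end{theorem}

\begin{proof}
Assume $m,n\ge1$. After passing to an infinite extension of $K$ and changing coordinates, we may assume that no line is vertical. (Simply discarding the vertical lines would cost only an extra $m$.) Put
\[
\sigma=(n^2/m)^{1/3},\qquad s=\lceil\sigma+2n/p\rceil .
\]
Delete the lines one at a time as before. When $j$ lines remain, apply Lemma~\ref{lem:line} with $d=\lfloor(2j-1)/s\rfloor$, which satisfies $d<2n/s<p$ and $s(d+2)>2j$. For the line $\ell$ being deleted, set aside the incidence $(q_0,\ell)$ if $q_0\in P$. Give each other incidence $(q,\ell)$ the weight $(r(q)-s)_+$, with $r(q)$ computed just before the deletion. At most $n$ incidences are set aside, and the total weight of the others is at most
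\[
\sum_{j=1}^n\frac{2(2j-1)}{s}=\frac{2n^2}{s}.
\]

Fix $q\in P$. The values of $r(q)$ at the successive deletions of lines through $q$ are distinct positive integers. So at most $s$ incidences at $q$ have weight zero, and the positive weights at $q$ are distinct integers. If there are $k_q$ positive weights, their sum is at least $1+\dots+k_q\ge k_q^2/2$. Hence $\sum_{q\in P}k_q^2\le4n^2/s$, and the Cauchy--Schwarz inequality gives
\[
I(P,L)\le n+sm+\sum_{q\in P}k_q\le n+sm+2n\sqrt{m/s}.
\]
Finally, $sm\le(mn)^{2/3}+2mn/p+m$ and $n\sqrt{m/s}\le n\sqrt{m/\sigma}=(mn)^{2/3}$.
\end{proof}

\end{document}
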